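# A Scaling Law for the Hyperparameters of Quantum Kernel Methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric difference (GD) is the standard test of whether a quantum kernel can outperform a classical one on $N$ datapoints. Simulations suggest that the hyperparameters which let a quantum kernel learn also keep its GD well below $\sqrt N$. We determine how large the GD is for many features $n$, polynomially many datapoints and evolution times $t$ below a constant. For tuned kernels of the Hamiltonian evolution feature map, our upper and lower bounds agree up to a factor $O(\sqrt{\log N})$. Among the hyperparameters, only $t$ enters the result. For $t\le n^{-1/4}$ the GD is at most of order $N^{1/4}\sqrt{\log N}$, and the exponent $1/4$ is attained. For longer times, which small reduced density matrices make usable, it rises towards $\sqrt{N/n}$. The upper bound holds for every local feature map against the default Gaussian kernel and allows correlated features. The lower bound holds against Gaussian, Laplacian, linear and polynomial kernels alike.

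## I. Introduction

Whether quantum models help with classical data is hard to decide from small experiments. Kernel methods are a good place to ask, because two kernels can be compared before any labels are known. *Huang et al.* [1] introduced the GD for this purpose. A small GD means that the classical kernel inherits the learning guarantee of the quantum kernel, while a GD near $\sqrt N$ leaves room for an advantage.

*Egginger et al.* [2] measured how the GD and the accuracy respond to the hyperparameters of the Hamiltonian evolution feature map on up to six qubits. The evolution time $t$ mattered most and moved the two metrics in opposite directions. The number of Trotter steps $T$ hardly mattered. The size $K$ of the reduced density matrices (RDMs) affected the GD, and its role in higher dimensions was left open. *Slattery et al.* [3] and *Flórez-Ablan et al.* [4] found numerically that tuning also brings other quantum kernels close to classical ones.

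In this work, we prove a two-sided formula for the GD of tuned kernels in high dimension. For unprojected kernels, tuning caps the GD at about $N^{1/4}$. The GD nevertheless diverges once $N\gg n$, so the resemblance to the Gaussian kernel does not persist. At fixed bandwidth, projecting onto polynomially fewer than $\sqrt n$ qubits breaks the cap. We also show that the cap corresponds to a quadratic overhead in samples, and that this overhead occurs. All results are analytical, and the proofs are in the appendices.

## II. Background

The closest analytical work is by *Canatar et al.* [5], who computed the spectrum of a product-state kernel and derived the scaling $t\sim n^{-1/2}$. *Haug et al.* [6] and *Tekeli* [7] identified fidelity kernels with anisotropic Gaussian kernels to leading order in $t$. *Sahebi et al.* [8] gave sufficient conditions for dequantization by random Fourier features, and kernels of IQP embeddings were recently shown to be classically computable [9]. To our knowledge, the growth of the GD has not been determined for a tuned entangling feature map. A leading-order approximation does not suffice, because the relevant order grows with $\log N/\log n$.

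On the classical side, we build on the insight that rotation-invariant kernels learn only low-degree polynomials in high dimension [10], [11], while kernels with local structure can do better [12].

### A. Hamiltonian evolution feature map

A datapoint $x\in\mathbb R^n$ is embedded into $n+1$ qubits as

$$|x\rangle=\Big(\prod_{j=1}^n e^{-i(t/T)x_jH_j}\Big)^T\bigotimes_{j=1}^{n+1}|\psi_j\rangle, \tag{1}$$

where $H_j=X_jX_{j+1}+Y_jY_{j+1}+Z_jZ_{j+1}$. The $|\psi_j\rangle$ are independent Haar-random states.

### B. Quantum kernels

Let $\rho_S(x)$ be the RDM of $|x\rangle$ on a set $S$ of $K$ qubits. Define

$$F_S(x,x')=\operatorname{Tr}\rho_S(x)\rho_S(x'),\qquad F=\mathbb E_SF_S,$$

with $S$ uniform among all such sets. As in [2], the *inner* kernel is $k=F$, and the *distance* kernel with bandwidth $\gamma$ is

$$k(x,x')=\exp\big(-\gamma[F(x,x)+F(x',x')-2F(x,x')]\big).$$

The inner kernel on all qubits is the fidelity kernel. For the inner kernel we set $\gamma=1$.

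### C. Geometric difference

For quantum and classical Gram matrices rescaled to trace $N$, the GD $g$ is given by

$$g^2=\big\|\sqrt{K_Q}\,K_C^{-1}\sqrt{K_Q}\big\|=\sup_v\frac{v^\top K_Qv}{v^\top K_Cv}.$$

The last form also covers singular $K_C$. Equal traces imply $g\ge1$.

## III. Setup

We fix one constant $\Lambda\ge3$ and assume $2\le N\le n^\Lambda$. The positive constants $c$, $C$, $t_0$ and those hidden in $O(\cdot)$ depend only on $\Lambda$. The values of $c$ and $C$ may change from line to line.

### A. Models

A *local feature map* applies gates $e^{-itx_jH}$ with Hermitian generators $H$, in any fixed order, to a pure product state. We require three things:

- The gates of feature $j$ act within a nonempty set $V_j$ of at most $\Lambda$ qubits.
- The norms of their generators sum to at most $\Lambda$.
- Each qubit lies in at most $\Lambda$ of the sets $V_j$.

The map (1) is local for every $T$.

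The hyperparameters are *tuned* if

$$0<t\le t_0,\qquad \gamma\ge1/\Lambda,\qquad 1/\Lambda\le\gamma Kt^2\le\Lambda. \tag{2}$$

Appendix D shows for the map (1) that typical normalized kernel entries decay exponentially in $\gamma Kt^2$. The last condition therefore selects kernels that are neither nearly constant nor concentrated near zero.

The baseline for upper bounds is the radial basis function (RBF) kernel $e^{-|x-x'|^2/n}$. For lower bounds we allow every *symmetric* classical kernel. This means a positive semi-definite $k_C$ that is unchanged when the same permutation or sign change of coordinates is applied to both arguments, and that satisfies $k_C(x,x)\le\Lambda\,\mathbb Ek_C(x,x)$ on the data. RBF and Laplacian kernels of every bandwidth qualify. So do linear and fixed-degree polynomial kernels, for large enough $\Lambda$.

### B. Datasets

Datapoints are drawn independently from a distribution on $[-\Lambda,\Lambda]^n$ whose features have mean 0 and variance 1. We use two conditions.

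- **(A)** The Poincaré inequality $\operatorname{Var}\varphi\le\Lambda\,\mathbb E|\nabla\varphi|^2$ holds for all smooth $\varphi$. The features may be correlated.
- **(B)** The features are independent, identically distributed and symmetric about zero.

The uniform distribution on $[-\sqrt3,\sqrt3]^n$ satisfies both.

## IV. Results

Write $u_+=\max(u,0)$. For integers $m,d\ge1$ let

$$\mu_{m,d}=n^{-m}t^{2(d-2m)_+},\qquad \mu_d=\max_{m\ge1}\mu_{m,d},\qquad\mu_0=1,$$

and define

$$\Gamma=\max_{d\ge0}\ \mu_d\,\min(n^d,N). \tag{3}$$

Informally, $\mu_d$ is the weight that the quantum kernel can put on one polynomial of degree $d$. A symmetric kernel gives it weight $n^{-d}$, and $N$ samples resolve weights down to $1/N$.

**Theorem 1.** *Let the inner or the distance kernel be tuned, let $0<\delta<1$, and let $n\ge n_0(\Lambda,\delta)$.*

*(a) For every local feature map and data satisfying (A), the GD to the RBF kernel obeys, with probability at least $1-\delta$,*

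$$g^2\le C\delta^{-1}\,\Gamma\log N.$$

*(b) Take the map (1) and data satisfying (B). With probability at least $1-e^{-cn}$, the initial state is such that the GD to any given symmetric kernel obeys, with probability at least $1-\delta$ over the data,*

$$g^2\ge c\,\delta\,\Gamma.$$

By a union bound, part (b) holds for the best kernel in a search grid, with $\delta$ in the bound divided by the grid size.

### A. Hyperparameter importance

Neither $\Gamma$ nor the constants depend on $T$, $K$, $\gamma$ or the choice between the two kernels. These choices change the order of the GD only by changing which $t$ satisfies (2). This proves, in high dimension, the dominance of $t$ and the irrelevance of $T$ and the random seed that were observed for the GD in [2].

### B. Dependence on individual hyperparameters

*1) Evolution time.* Write $t^2=n^{-\theta}$ and $\theta'=\min(\theta,1/2)$. Then

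$$N^{1-\theta'}/n\ \le\ \Gamma\ \le\ N^{1-\theta'}. \tag{4}$$

The upper bound follows from $\mu_{m,d}\le n^{-\theta'd}$. For the lower bound let $N=n^a$. If $\theta\ge1/2$, take $d=2m=2\lfloor a/2\rfloor$. Otherwise take $m=1$ and $d=\max(2,\lceil a\rceil)$, or $d=0$ if $a<1$.

Thus $\Gamma\le\sqrt N$ for $t\le n^{-1/4}$, with equality whenever $N$ is an even power of $n$. For constant $t$ and $N\ge n$, $\Gamma$ is of order $N/n$.

| $t$ | Tuned $\gamma K$ | $N=n$ | $N=n^2$ | $N=n^3$ | $N=n^4$ |
|---|---|---|---|---|---|
| $n^{-1/2}$ | $n$ | $1$ | $n$ | $n$ | $n^2$ |
| $n^{-1/4}$ | $n^{1/2}$ | $1$ | $n$ | $n^{3/2}$ | $n^2$ |
| $n^{-1/8}$ | $n^{1/4}$ | $1$ | $n$ | $n^{7/4}$ | $n^{5/2}$ |
| constant | constant | $1$ | $n$ | $n^2$ | $n^3$ |

*Table I. Order of $g^2$ according to (3), up to the factor $\log N$.*

*2) Size of the RDMs.* At fixed $\gamma$, tuning makes $t^2$ of order $1/K$. All sizes $K\ge\sqrt n$ therefore obey the fourth-root cap, and below this threshold the exponent in (4) grows as $K$ shrinks. This reverses the trend seen on the six-qubit grid of [2], where $t$ was not retuned for each $K$.

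*3) Bandwidth.* At fixed $K$, one can raise $t$ and lower $\gamma$ while staying tuned. Since $\Gamma$ is nondecreasing in $t$, this is the direction of larger GD, as suggested in [2].

### C. Labeled datasets

The same quantity controls prediction. Let $\|\cdot\|_Q$ be the norm of the reproducing kernel Hilbert space (RKHS) of $k$.

**Theorem 2.** *(a) In the setting of Theorem 1(a), let the labels $y=\pm1$ have any conditional distribution, and let $M>0$. Minimize the empirical hinge loss over the ball of radius $CM\sqrt\Gamma$ in the RKHS of the RBF kernel. The expected hinge risk exceeds that of the best $f$ with $\|f\|_Q\le M$ by at most $O(M\sqrt{\Gamma/N})$.*

*(b) In the setting of Theorem 1(b), let $1\le m\le\Lambda$ and use the labels $y=k(x,0)$. Every predictor in the span of the functions $k_C(x_i,\cdot)$ has expected squared error at least $cn^{-m}$ as long as $N\le\frac12\binom n{2m}$. The quantum kernel achieves expected squared error at most $1/N$.*

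For $t\le n^{-1/4}$, the excess risk in (a) is $O(MN^{-1/4})$. The standard guarantee for the quantum kernel is $O(MN^{-1/2})$, so squaring the sample size suffices. In (b), an error of order $n^{-m}$ takes $O(n^m)$ samples with the quantum kernel and $\Omega(n^{2m})$ with a symmetric one.

## V. Pipeline for investigating new datasets

For high-dimensional data, the results suggest the following procedure.

- Fix a small $T$ and any random initial state.
- Search along $\gamma Kt^2\approx\text{const}$ instead of over three independent axes.
- Compare a measured GD with $\sqrt\Gamma$. Structureless uniform data already produce a GD of that order.

## VI. Discussion

The lower bounds separate quantum kernels from the usual classical baselines, but not from all classical algorithms. Kernels adapted to the circuit, such as those of [6], [7], need not be symmetric, and short-time local dynamics can be simulated classically [13]. Hence a GD of order $\sqrt{N/n}$ can occur without concentration and without computational hardness.

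The results are asymptotic and the constants are not optimized, so they do not predict the numbers measured on six qubits. They do not cover $t>t_0$, nonlocal feature maps, or noise.

## VII. Conclusion

The conflict between tuning and a large GD has a precise form in high dimension. The squared GD of a tuned Hamiltonian evolution kernel is $\Gamma$ up to a logarithm, with a change of exponent at $t=n^{-1/4}$. Removing the logarithm and treating long evolution times remain open.

## References

[1] H.-Y. Huang et al., "Power of data in quantum machine learning," Nat. Commun. 12, 2631 (2021).

[2] S. Egginger, A. Sakhnenko, J. M. Lorenz, "A hyperparameter study for quantum kernel methods," arXiv:2310.11891.

[3] L. Slattery et al., "Numerical evidence against advantage with quantum fidelity kernels on classical data," arXiv:2211.16551.

[4] R. Flórez-Ablan, M. Roth, J. Schnabel, "On the similarity of bandwidth-tuned quantum kernels and classical kernels," arXiv:2503.05602.

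[5] A. Canatar et al., "Bandwidth enables generalization in quantum kernel models," arXiv:2206.06686.

[6] T. Haug, C. N. Self, M. S. Kim, "Quantum machine learning of large datasets using randomized measurements," Mach. Learn.: Sci. Technol. 4 (2023).

[7] E. Tekeli, "A closed-form classical surrogate for the ZZ quantum kernel, with application to near-infrared spectroscopic calibration," arXiv:2608.29422.

[8] M. Sahebi et al., "On dequantization of supervised quantum machine learning via random Fourier features," arXiv:2505.15902.

[9] S. Egginger, A. Mandl, R. Kueng, J. Kofler, "Efficient classical simulation of quantum kernels based on instantaneous quantum polynomial embeddings," arXiv:2612.25597.

[10] B. Ghorbani, S. Mei, T. Misiakiewicz, A. Montanari, "Linearized two-layers neural networks in high dimension," Ann. Statist. 49 (2021).

[11] K. Donhauser, M. Wu, F. Yang, "How rotational invariance of common kernels prevents generalization in high dimensions," arXiv:2104.04244.

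[12] T. Misiakiewicz, S. Mei, "Learning with convolution and pooling operations in kernel methods," arXiv:2111.08308.

[13] D. S. Wild, Á. M. Alhambra, "Classical simulation of short-time quantum dynamics," PRX Quantum 4, 020340 (2023).

[14] R. L. Dobrushin, "Estimates of semi-invariants for the Ising model at low temperatures," Amer. Math. Soc. Transl. Ser. 2, 177 (1996).

[15] I. Steinwart, A. Christmann, *Support Vector Machines*, Springer (2008), Ch. 4.

[16] M. Rudelson, "Random vectors in the isotropic position," J. Funct. Anal. 164 (1999).

[17] J. A. Tropp, *An Introduction to Matrix Concentration Inequalities* (2015), Thm. 4.1.1.

[18] M. Gromov, V. D. Milman, "A topological application of the isoperimetric inequality," Amer. J. Math. 105 (1983).

[19] P. L. Bartlett, S. Mendelson, "Rademacher and Gaussian complexities," J. Mach. Learn. Res. 3 (2002).

[20] L. Goldstein, G. Reinert, "Stein's method and the zero bias transformation with application to simple random sampling," Ann. Appl. Probab. 7 (1997).

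[21] D. Hsu, "Dimension lower bounds for linear approaches to function approximation," note (2021).

[22] N. Cesa-Bianchi, P. M. Long, M. K. Warmuth, "Worst-case quadratic loss bounds for prediction using linear functions and gradient descent," IEEE Trans. Neural Netw. 7 (1996).

## Appendix A. Locality of the kernels

Throughout, $x$ and $x'$ lie in the cube $[-\Lambda,\Lambda]^n$ and derivatives have order at most $4\Lambda$. We take $t_0$ small enough for all geometric series below to converge.

Call two features adjacent if their sets $V_j$ intersect, and write $V(X)=\bigcup_{j\in X}V_j$. This graph has degree at most $\Lambda^2$, so a feature lies in at most $C^l$ connected sets of size $l$. Let $p\le\Lambda K/n$ be the probability that a given qubit lies in $S$. The probability $p_v$ that $v$ given distinct qubits all lie in $S$ is at most $p^v$.

The first lemma is a cluster expansion of the kind used in [13]. We prove it by Dobrushin's induction [14], which makes it uniform in $T$ and $S$.

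**Lemma 1.** *For $t\le t_0$ we have $\log F_S=\sum_X\ell_{S,X}$, summed over connected sets $X$ for which $V(X)$ meets $S$. The term $\ell_{S,X}$ depends only on the features in $X$ and on $S\cap V(X)$. It vanishes at the origin to order at least $\max(|X|,2)$, and its derivatives of order $d\ge0$ satisfy*

$$|\partial\ell_{S,X}|\le(Ct)^{\max(d,|X|,2)}. \tag{5}$$

*In particular, $|\log F_S|\le CKt^2$.*

*Proof.* $F_S$ is the expectation of the swap of two copies of $S$ in the state $|x\rangle|x'\rangle$. It extends to an entire function of $z=(tx,tx')$.

Let $Z_X$ be this function with all features outside $X$ set to zero. Let $\zeta_X$ be the part of its power series whose monomials involve every feature of $X$. Then $Z_\emptyset=1$ and $Z_X=\sum_{Y\subseteq X}\zeta_Y$. Both $Z$ and $\zeta$ factorize over connected components, because the initial state is a pure product. Expanding all gates and taking operator norms gives

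$$|\zeta_X|\le(e^{4\Lambda\epsilon}-1)^{|X|}\quad\text{for }\|z\|_\infty\le\epsilon.$$

We claim that for a small constant $\epsilon$, $Z_X\ne0$ and $|Z_X/Z_{X\setminus j}-1|\le1/2$ for all $j\in X$. Let $Y^+$ denote $Y$ together with its neighbors. Splitting off the component of $j$ gives

$$Z_X=Z_{X\setminus j}+\sum_{j\in Y\subseteq X,\ Y\text{ connected}}\zeta_Y\,Z_{X\setminus Y^+}.$$

By induction on $|X|$, $|Z_{X\setminus Y^+}/Z_{X\setminus j}|\le2^{|Y^+|}\le C^{|Y|}$. The relative change is thus at most $\sum_{l\ge1}C^l(e^{4\Lambda\epsilon}-1)^l\le1/2$, which proves the claim.

Hence $\log Z_X$ is holomorphic on the polydisc, with $|\log Z_X|\le|X|$. Define

$$\ell_{S,X}=\sum_{Y\subseteq X}(-1)^{|X\setminus Y|}\log Z_Y.$$

This is bounded by $4^{|X|}$ and collects the monomials of $\log F_S$ that involve exactly the features in $X$. It is zero if $X$ is disconnected, by factorization. It is also zero if $V(X)$ misses $S$, since then every $Z_Y=1$. There are no linear monomials, because $F_S\le1=F_S(0,0)$ for real arguments.

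Cauchy's estimate bounds a $z$-derivative of order $d$ by $C^{|X|}$ on the polydisc of radius $\epsilon/2$. This derivative vanishes to order $o=(\max(|X|,2)-d)_+$, so the Schwarz lemma along rays gains a factor $(2\Lambda t/\epsilon)^o$. Converting to derivatives in $x,x'$ gives a further factor $t^d$. This proves (5), and summing (5) gives the last claim. ∎

Consider a derivative $\partial$ with respect to a nonempty list of variables $x_j,x'_j$, with repetitions allowed. For a set $B$ of positions in the list, let $\nu(B)$ be the maximum of $2$, $|B|$, and the size of the smallest connected set containing the features in $B$. Put

$$\omega(B)=n^{-1}(C_0t)^{\nu(B)-2},$$

with $\omega(B)=0$ if there is no such connected set. Call $\varphi$ *clustered* if $|\varphi|\le C$ and

$$|\partial\varphi|\le C\sum_\pi\prod_{B\in\pi}\omega(B) \tag{6}$$

for all such derivatives, where $\pi$ runs over the partitions of the list. By the product and chain rules, sums, products and exponentials of clustered functions are clustered.

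Let $w(x)=e^{-|x|^2/n}$ and $\hat k(x,x')=k(x,x')/(w(x)w(x'))$.

**Lemma 2.** *Assume (2), and let $G$ be one of $F(x,x')$, $F(x,x)$, $F(x',x')$, $F(x,0)$. For a suitable constant $C_0$, the functions $1-G$, $\gamma(1-G)$ and $\hat k$ are clustered.*

*Proof.* Write $G=\mathbb E_SG_S$ with $0<G_S\le1$. Lemma 1 gives $1-G\le CKt^2$ and

$$\partial G=\sum_\pi\sum_{(X_B)}\mathbb E_S\Big[G_S\prod_{B\in\pi}\partial_B\ell_{S,X_B}\Big], \tag{7}$$

where each $X_B$ is connected and contains the features in $B$.

In each term, merge the blocks whose sets $X_B$ lie in the same connected component of $\bigcup_BX_B$. For a merged block $B'$, let $W$ be the sum of $\max(|B|,|X_B|,2)$ over its constituents. Then $W\ge\nu(B')$, and the component has at most $W$ features. For given $W$ there are at most $C^W$ choices of its sets $X_B$, and by (5) each contributes at most $(Ct)^W$.

The term vanishes unless $S$ meets the qubits of every component. These qubit sets are disjoint, so this has probability at most $\prod_{B'}(\Lambda Wp)$. Summing over the values of $W$ gives

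$$|\partial G|\le C\sum_{\pi'}\prod_{B'\in\pi'}p\,(C_0t)^{\nu(B')}.$$

By (2), both $pt^2$ and $\gamma pt^2$ are at most $C/n$. This proves the first two claims. The third follows because $|x|^2/n$ is clustered. ∎

Since $\hat k$ is smooth, it has a smooth feature map $\Phi$ with $\langle\partial_I\Phi(x),\partial_{I'}\Phi(x')\rangle=\partial_I\partial'_{I'}\hat k(x,x')$ [15]. Norms of tensors below are Euclidean.

**Lemma 3.** *For every unit vector $u$, the function $\varphi=\langle u,\Phi\rangle$ satisfies $\|\nabla^d\varphi(x)\|^2\le C\mu_d$ for $d\le2\Lambda$.*

*Proof.* The case $d=0$ holds because $\hat k$ is bounded. For $d\ge1$, the left side is at most the operator norm of the matrix $(\partial_I\partial'_{I'}\hat k(x,x))$, indexed by $I,I'\in\{1,\dots,n\}^d$. By (6), this matrix is dominated entrywise by a sum over $\pi$ of tensor products. There is one factor $M_{a,b}$, with entries $\omega(B)$, for each block with $a$ positions in $I$ and $b$ positions in $I'$.

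Fix one index of a block. At most $C^W$ choices of the other indices give $\nu(B)=W$. Summing over them,

$$\sum\omega(B)\le Cn^{-1}t^{(a+b-2)_+}.$$

If $a,b\ge1$, this bounds all row and column sums, and hence $\|M_{a,b}\|$. If $b=0$, the factor is a vector. Summing squares over the fixed index bounds its norm by $Cn^{-1/2}t^{(a-2)_+}$. The case $a=0$ is the same.

So $\|M_{a,b}\|\le C\chi_a\chi_b$ in all cases, with $\chi_0=1$ and $\chi_a=n^{-1/2}t^{(a-2)_+}$ for $a\ge1$. If $m$ blocks meet $I$, then $\prod\chi_a\le\sqrt{\mu_{m,d}}\le\sqrt{\mu_d}$. The same holds for $I'$. ∎

## Appendix B. Upper bounds

Let $L$ be the least integer with $n^L\ge N$. By (3), $n^d\mu_d\le\Gamma$ for $d<L$, and $N\mu_L\le\Gamma$.

**Polynomial part.** Let $P$ be the vector-valued polynomial of degree below $L$ with $\mathbb E\nabla^d(\Phi-P)=0$ for all $d<L$, and put $\Psi=\Phi-P$. For a unit vector $u$, write $\langle u,P(x)\rangle=\sum_{d<L}\langle P_d,x^{\otimes d}\rangle/d!$ with symmetric tensors $P_d$. The defining conditions form the triangular system

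$$P_d=\mathbb E\nabla^d\varphi-\sum_{d<e<L}\frac{P_e\big[\mathbb Ex^{\otimes(e-d)}\big]}{(e-d)!},$$

where the bracket denotes contraction. In particular, $P$ exists. Since $|x|\le\Lambda\sqrt n$, Lemma 3 and downward induction give $n^d\|P_d\|^2\le C\Gamma$.

The RBF kernel equals $w(x)\hat k_C(x,x')w(x')$, where

$$\hat k_C(x,x')=\sum_{d\ge0}\frac{(2x\cdot x'/n)^d}{d!}.$$

In the RKHS of $\hat k_C$, the function $\langle u,P\rangle$ has squared norm

$$\sum_{d<L}\frac{n^d\|P_d\|^2}{2^dd!}\le C\Gamma. \tag{8}$$

Let $\hat K_C$ be the Gram matrix of $\hat k_C$ on the datapoints $x_1,\dots,x_N$. Cauchy–Schwarz and a supremum over $u$ give, for all $v\in\mathbb R^N$,

$$\Big\|\sum_iv_iP(x_i)\Big\|^2\le C\Gamma\,v^\top\hat K_Cv. \tag{9}$$

The same argument for a single point gives $\|P(x)\|^2\le C\Gamma$, and hence $\|\Psi(x)\|^2\le C\Gamma$.

**Remainder.** All derivatives of $\Psi$ of order below $L$ have mean zero. Applying the Poincaré inequality $L$ times gives

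$$\mathbb E\langle u,\Psi\rangle^2\le\Lambda^L\,\mathbb E\|\nabla^L\varphi\|^2\le C\mu_L\le C\Gamma/N. \tag{10}$$

We pass to the sample by Rudelson's argument [16]. Put $Y_i=\Psi(x_i)\otimes\Psi(x_i)$ and $R=\mathbb E\|\sum_iY_i\|$. Given the data, the $Y_i$ act on a space of dimension at most $N$. For independent random signs $\varepsilon_i$, [17] then states

$$\mathbb E_\varepsilon\Big\|\sum_i\varepsilon_iY_i\Big\|\le\Big(2\log(2N)\,\Big\|\sum_iY_i^2\Big\|\Big)^{1/2}.$$

Since $Y_i^2\preceq C\Gamma Y_i$, symmetrization and (10) give $R\le C\Gamma+C\sqrt{R\,\Gamma\log N}$. Thus $R\le C\Gamma\log N$. By Markov's inequality, with probability at least $1-\delta/2$,

$$\Big\|\sum_iv_i\Psi(x_i)\Big\|^2\le C\delta^{-1}\Gamma\log N\,|v|^2\quad\text{for all }v. \tag{11}$$

**Smallest eigenvalue.** Under (A), a 1-Lipschitz function deviates from its mean by more than $\lambda$ with probability at most $Ce^{-c\lambda}$ [18]. On the cube, $|x|^2$ and $x\cdot x'$ are $C\sqrt n$-Lipschitz in $x$, with means $n$ and $0$. So, except with probability $CN^2e^{-cn^{1/6}}\le\delta/2$, we have $|x_i|^2\ge n/2$ and $|x_i\cdot x_j|\le n^{2/3}$ for all $i\ne j$.

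Take $l=\lceil3\Lambda\rceil+1$. The matrix with entries $(x_i\cdot x_j/n)^l$ then has diagonal at least $2^{-l}$ and absolute off-diagonal row sums at most $n^{-1/3}$. All other terms in the series for $\hat K_C$ are positive semi-definite, so $\hat K_C\succeq c\,\mathrm{Id}$.

**Proof of Theorem 1(a).** Together with (9) and (11), this shows that the Gram matrix of $\hat k$ is at most $C\delta^{-1}\Gamma\log N\cdot\hat K_C$. Conjugating by $\operatorname{diag}(w(x_i))$ gives the same inequality between the quantum and RBF Gram matrices. Rescaling the inner kernel to trace $N$ costs a factor of at most $e^{CKt^2}\le C$. ∎

**Proof of Theorem 2(a).** Every $f$ with $\|f\|_Q\le M$ equals $w\langle u,\Phi\rangle$ with $\|u\|\le M$. By (8), $w\langle u,P\rangle$ has RBF norm at most $CM\sqrt\Gamma$. By (10), it is within $CM\sqrt{\Gamma/N}$ of $f$ in $L^2$, and the hinge loss is 1-Lipschitz. Finally, for such a loss and a kernel with unit diagonal, empirical risk minimization over an RKHS ball of radius $M'$ has expected excess risk $O(M'/\sqrt N)$ [19]. ∎

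## Appendix C. Lower bounds

We now use the map (1), for which connected sets of features are intervals. Let $r_j$ be the initial Bloch vector of qubit $j$. For a set $I$ of features write $x^I=\prod_{j\in I}x_j$ and $\partial_I=\prod_{j\in I}\partial/\partial x_j$. For an interval $J$ define

$$b_J=t^{-|J|}\sum_{j\in V(J)}\partial_JF_{\{j\}}(x,0)\big|_{x=0}.$$

**Lemma 4.** *Let $2\le|J|\le2\Lambda$. The following hold for every $T$.*

*(i) $\partial_J[F_{\{j\}}(x,x)]$ vanishes at $x=0$ for every qubit $j$.*

*(ii) $|b_J|\le C$, and $|b_J|\ge c$ with probability at least $c$ over the states on $V(J)$.*

*(iii) If $|J|=2$, then $\partial_JG_S(0)=\sum_{j\in S}\partial_JG_{\{j\}}(0)$ for both $G_S=F_S(x,0)$ and $G_S=F_S(x,x)$.*

*Proof.* Relabel so that $J=\{1,\dots,s\}$, and set all other features to zero. For (i) and (ii) we may compute modulo the squares $x_i^2$.

A gate of feature $i$ adds $(2t/T)x_i\langle\vec\sigma_{i+1}\times\vec\sigma_i\rangle$ to the Bloch vector of qubit $i$ and subtracts it from that of qubit $i+1$. Because of the prefactor $x_i$, the expectation may be evaluated at $x_i=0$. There the state is a product across this bond. So the expectation may be replaced by the cross product of the two current Bloch vectors.

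This update preserves $|r_j(x)|^2=1$ modulo squares. As $F_{\{j\}}(x,x')=(1+r_j(x)\cdot r_j(x'))/2$, we obtain (i) and

$$F_{\{j\}}(x,0)\equiv1-\tfrac14|r_j(x)-r_j|^2.$$

Each monomial of $r_j(x)-r_j$ is supported on an interval touching qubit $j$, since a vanishing feature cuts the chain. The only two such intervals that partition $J$ are $\{1,\dots,j-1\}$ and $\{j,\dots,s\}$. Applying the update rule along them gives

$$b_J=-2^{s-1}\sum_{j=2}^s\tau_j\,a_j\cdot a_j',$$

where

$$a_j=(\cdots(r_1\times r_2)\times\cdots)\times r_j,\qquad a'_j=(\cdots(r_{s+1}\times r_s)\times\cdots)\times r_j.$$

Here $\tau_j$ is the fraction of the $T^s$ choices of one gate per feature for which the gates on each side act in order towards qubit $j$. For one of $j=2$ and $j=s$, one side is a single gate and the other follows the order within a Trotter step. For this $j$,

$$\tau_j=\binom{T+s-2}{s-1}T^{1-s}\ge\frac1{(s-1)!}.$$

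The term $a_j\cdot a'_j$ is even in $r_j$ and odd in each of the other Bloch vectors. Different terms are therefore orthogonal under the Haar measure. Given $r_j$, the vectors $a_j$ and $a'_j$ are independent and isotropic in the plane orthogonal to $r_j$, so $\mathbb E(a_j\cdot a'_j)^2=\frac12(2/3)^s$. Thus $\mathbb Eb_J^2\ge c$. Since $b_J$ is bounded, (ii) follows.

For (iii), expand the first-order change $-it(x_1H_1+x_2H_2)|\psi\rangle$ of the state in the product basis formed by $\psi_j$ and the orthogonal ("flipped") states. To second order, $1-F_S(x,0)$ is its weight on basis states with a flip in $S$. Likewise, $1-F_S(x,x)$ is twice its weight on states with flips both inside and outside $S$. The only flipped basis state reached by both $H_1$ and $H_2$ has qubit 2 alone flipped. So the coefficient of $x_1x_2$ is proportional to $\mathbf 1\{2\in S\}$ in the first case and zero in the second. ∎

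Put $f=k(\cdot,0)$. Since $k(0,0)=1$, we have $\|f\|_Q=1$.

**Lemma 5.** *Assume (2) and (B). Let $2\le2m\le d\le2\Lambda$, and suppose that $d=2m$ or that $nt^2\ge C_1$ for a sufficiently large constant $C_1$. With probability at least $1-e^{-cn}$ over the initial state, there is $h=\sum_{|I|=d}h_Ix^I$ with*

$$\mathbb Eh^2=1,\qquad\mathbb E[hf]\ge c\sqrt{\mu_{m,d}}.$$

*Proof.* Let $J_1,\dots,J_m$ be intervals at mutual distance at least $n/(3m)$, with $|J_1|=d-2m+2$ and all other lengths equal to 2. Let $I$ be their union. Put $\eta=t+1/n$ if $d=2m$, and $\eta=t+1/(nt^2)$ otherwise. We first show that, throughout the cube,

$$\partial_If(x)=n^{-m}t^{d-2m}\Big(\beta(x)\prod_{\alpha=1}^mb_{J_\alpha}+O(\eta)\Big),\qquad\beta(x)\ge c. \tag{12}$$

*Step 1: leading terms.* Let $A\subseteq\{1,\dots,m\}$ have $v\ge1$ elements, and put $I_A=\bigcup_{\alpha\in A}J_\alpha$ and $e=|I_A|$. Let $G$ be $F(x,0)$ or $F(x,x)$. Expand $\partial_{I_A}G$ by (7), and give each term the weight $W=\sum_B\max(|X_B|,2)\ge e$.

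The probability that $S$ meets every $V(X_B)$ is at most $C(Wp)^v$. Indeed, if $W<n/(9m)$, sets $X_B$ that meet different $J_\alpha$ occupy disjoint qubits. Otherwise $Wp\ge c$ and the bound is trivial. The terms with $W>e$ therefore sum to $O(p^vt^{e+1})$, and they vanish at $x=0$.

In the terms with $W=e$, every block satisfies $X_B=B$ and so lies within one $J_\alpha$. By (5) and the mean value theorem, replacing each $\partial_B\ell_{S,B}$ by its value at zero costs $O(p^vt^{e+1})$. The resulting sum factorizes over $\alpha$:

$$\partial_{I_A}G(x)=\mathbb E_S\Big[G_S(x)\prod_{\alpha\in A}\partial_{J_\alpha}G_S(0)\Big]+O(p^vt^{e+1}).$$

*Step 2: averaging over $S$.* Replace $\partial_{J_\alpha}G_S(0)$ by $\sum_{j\in S\cap V(J_\alpha)}\partial_{J_\alpha}G_{\{j\}}(0)$. This is exact if $|J_\alpha|=2$, by Lemma 4(iii), or if $S$ contains at most one qubit of $V(J_\alpha)$. An error thus arises only for $d>2m$. It is $O(p^{v+1}t^e)$, and in this case $p\le C\eta$.

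Next fix one qubit in each $V(J_\alpha)$, $\alpha\in A$. If $K\ge v$, a uniform $S$ becomes a uniform set containing these qubits after at most $v$ exchanges. By Lemma 1, this changes $\log G_S$ by $O(t^2)$. Hence

$$\mathbb E_S\big[G_S\,\mathbf 1\{S\text{ contains these qubits}\}\big]=p_vG\,(1+O(t^2)).$$

If $K<v$, both sides are zero. With Lemma 4(i) we obtain

$$\partial_{I_A}[F(x,0)]=t^e\Big(p_vF(x,0)\prod_{\alpha\in A}b_{J_\alpha}+O(\eta p^v)\Big),\qquad\partial_{I_A}[F(x,x)]=O(\eta p^vt^e). \tag{13}$$

*Step 3: the two kernels.* By Lemma 1 and (2), $F(x,0)\ge c$ and $f\ge c$. Also, $(\gamma p)^mt^d$ is within constant factors of $n^{-m}t^{d-2m}$. For the inner kernel, $K\ge1/(\Lambda t_0^2)\ge2m$, so $p_m\ge(p/2)^m$ and (13) gives (12).

For the distance kernel,

$$\partial_If=f\sum_\pi\prod_{B\in\pi}\gamma\,\partial_B[2F(x,0)-F(x,x)].$$

Apply (13) to the partitions that split no $J_\alpha$. Their main terms are nonnegative multiples of $t^d\prod_\alpha b_{J_\alpha}$, and the partition $\{J_1,\dots,J_m\}$ has coefficient $f\,(2\gamma pF(x,0))^m\ge c(\gamma p)^m$. Their errors are $O(\eta(\gamma p)^mt^d)$, because $\gamma\ge1/\Lambda$.

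By Lemma 2, the remaining terms are bounded by products $C\prod_B\omega(B)$ over partitions that split some $J_\alpha$. A block meeting two intervals has $\nu(B)\ge cn$, so such a product is at most $Ct^d2^{-cn}$. Otherwise, an interval of length $s$ cut into $l\ge2$ blocks contributes at most $Cn^{-l}t^{(s-2l)_+}$ in place of $n^{-1}t^{s-2}$. The ratio is $O(1/n)$ for $s=2$ and $O(1/(nt^2))$ for $s>2$. This proves (12).

*Step 4: the test function.* Cut the chain into $2m$ nearly equal segments and keep every second one. Pack the $\alpha$-th kept segment with intervals of length $|J_\alpha|$ on disjoint qubits. Let $\mathcal J_\alpha$ consist of those with $|b_J|\ge c$. The $b_J$ are independent, so Lemma 4(ii) and Hoeffding's inequality give $|\mathcal J_\alpha|\ge cn$ for all $\alpha$, except with probability $e^{-cn}$. Define

$$h=\prod_{\alpha=1}^m\Big(|\mathcal J_\alpha|^{-1/2}\sum_{J\in\mathcal J_\alpha}\operatorname{sign}(b_J)\,x^J\Big).$$

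The monomials $x^I$ are orthonormal under (B), so $\mathbb Eh^2=1$.

A variable $\xi\in[-\Lambda,\Lambda]$ with mean 0 and variance 1 satisfies $\mathbb E[\xi\varphi(\xi)]=\mathbb E\varphi'(\xi^*)$. Here $\xi^*\in[-\Lambda,\Lambda]$ is its zero-bias transform, with density $u\mapsto\mathbb E[\xi\mathbf 1\{\xi>u\}]$ [20]. Applied to each feature in $I$, this shows that $\mathbb E[x^If]$ is an average of $\partial_If$ over points of the cube.

For small $t_0$, large $C_1$ and large $n$, the error in (12) is less than half the main term. All monomials of $h$ then contribute positively, and

$$\mathbb E[hf]\ge c\,n^{m/2}\cdot n^{-m}t^{d-2m}=c\sqrt{\mu_{m,d}}.\qquad∎$$

**Proof of Theorem 1(b).** We may assume $\Gamma>1$. Since $\mu_d$ is nonincreasing, (3) is attained at a pair $(m,d)$ with $1\le d\le L$ and $m\le\lceil d/2\rceil$. If $d<2m$, raising $d$ to $2m$ loses nothing. If $nt^2<C_1$, then $\mu_{m,d}\le Cn^{-\lceil d/2\rceil}$, so passing to the pair $(\lceil d/2\rceil,2\lceil d/2\rceil)$ loses only a constant. Lemma 5 thus applies to a pair for which $\mu=\mu_{m,d}$ satisfies $\mu\min(n^d,N)\ge c\Gamma$.

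If $N\mu\le C/\delta$, the claim follows from $g\ge1$. Otherwise put $v_i=h(x_i)$ on the datapoints. Since $\|f\|_Q=1$, and rescaling to trace $N$ can only enlarge $K_Q$,

$$v^\top K_Qv\ge\Big(\sum_ih(x_i)f(x_i)\Big)^2.$$

The sum has mean at least $cN\sqrt\mu$ and variance at most $N$. By Chebyshev's inequality, $v^\top K_Qv\ge cN^2\mu$ with probability at least $1-\delta/3$.

Scale $k_C$ so that $\mathbb Ek_C(x,x)=1$. For independent $x,x'$, consider the matrix $\mathbb E[x^Ik_C(x,x')x'^{I'}]$ indexed by sets of size $d$. Sign symmetry makes it diagonal, and permutation symmetry makes its diagonal constant. Its trace is at most 1, by Bessel's inequality applied to a feature map of $k_C$. Therefore

$$\mathbb E\sum_{i,j}v_iv_jk_C(x_i,x_j)\le\Lambda N+N^2\Big/\binom nd\le\frac{CN^2}{\min(n^d,N)}.$$

By Markov's inequality, the sum is at most $3/\delta$ times this bound with probability at least $1-\delta/3$. By Chebyshev's inequality, rescaling to trace $N$ at most doubles it, except with probability $4\Lambda/N\le\delta/3$. Dividing the two estimates gives $g^2\ge c\delta\mu\min(n^d,N)\ge c\delta\Gamma$. ∎

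**Proof of Theorem 2(b).** We use a dimension argument in the spirit of [21]. Let $\Pi$ be the expectation, over the data, of the orthogonal projection in $L^2$ onto the span of the $k_C(x_i,\cdot)$. The expected squared error is at least $\langle f,(1-\Pi)f\rangle$. The operator $\Pi$ satisfies $0\preceq\Pi\preceq1$, has trace at most $N$, and commutes with all signed permutations.

The monomials $x^I$ with $|I|=2m$ span an irreducible representation of this group, because sign changes distinguish them and permutations act transitively on them. The corresponding isotypic subspace of $L^2$ is invariant under $\Pi$. Every eigenvalue of $\Pi$ on it has multiplicity at least $\binom n{2m}$ and is therefore at most $1/2$. This subspace contains the function $h$ from Lemma 5 with $d=2m$. Hence

$$\langle f,(1-\Pi)f\rangle\ge\tfrac12(\mathbb E[hf])^2\ge cn^{-m}.$$

For the quantum kernel we use the online rule of [22]. Set $f_1=0$ and $f_{i+1}=f_i+e_ik(x_i,\cdot)$, where $e_i=f(x_i)-f_i(x_i)$. Since $k(x,x)\le1$,

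$$\|f-f_{i+1}\|_Q^2\le\|f-f_i\|_Q^2-e_i^2,$$

so $\sum_ie_i^2\le1$. Each $f_i$ is independent of $x_i$. By convexity, the average of $f_1,\dots,f_N$ has expected squared error at most $1/N$. ∎

## Appendix D. The tuned range

**Proposition 1.** *Take the map (1), data satisfying (B), $t\le t_0$ and any $K$. With probability at least $1-e^{-cn}$ over the initial state and two datapoints,*

$$e^{-CKt^2}\le\frac{F(x,x')}{\sqrt{F(x,x)F(x',x')}}\le2e^{-Kt^2/4}.$$

*If $Kt^2\le\Lambda^2$, the distance kernel also satisfies $e^{-C\gamma Kt^2}\le k(x,x')\le e^{-c\gamma Kt^2}$.*

*Proof.* Both lower bounds follow from $e^{-CKt^2}\le F\le1$.

For the upper bounds, put $Q_S=\sqrt{F_S(x,x)F_S(x',x')}$ and $D_S=\log(F_S(x,x')/Q_S)\le0$. Let a dot denote the derivative at the origin in the direction $y=x-x'$. Taylor's theorem and (5) give

$$D_S=-\tfrac12\|\dot\rho_S\|_F^2+O(Kt^3).$$

Keeping only the matrix entries between the initial state and states with a single flip yields

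$$\|\dot\rho_S\|_F^2\ge\sum_{j\in S}\|\dot\rho_{\{j\}}\|_F^2=2t^2\sum_{j\in S}\xi_j,\qquad\xi_j=|(y_{j-1}r_{j-1}+y_jr_{j+1})\times r_j|^2,$$

where $y_0=y_{n+1}=0$. The $\xi_j$ are bounded local functions of independent variables, and $\mathbb E\xi_j\ge4/3$. By the bounded differences inequality, their average is at least 1, except with probability $e^{-cn}$.

Hoeffding's inequality for sampling without replacement then gives $\sum_{j\in S}\xi_j\ge K/2$ for all but a fraction $e^{-cK}$ of the sets $S$. For these sets, $D_S\le-Kt^2/4$. Consequently,

$$F(x,x')\le e^{-Kt^2/4}\,\mathbb E_SQ_S+e^{-cK}.$$

The first claim follows from $e^{-CKt^2}\le\mathbb E_SQ_S\le\sqrt{F(x,x)F(x',x')}$ and $t\le t_0$. If $Kt^2\le\Lambda^2$, then $Q_S\ge c$ and

$$F(x,x)+F(x',x')-2F(x,x')\ge2\,\mathbb E_S\big[Q_S(1-e^{D_S})\big]\ge cKt^2,$$

which gives the second claim. ∎
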